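# Toda-type Poisson pencils for all root systems: classification, central invariants and integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marshall showed that the lattice $W$-algebra of $SL_\nu$, extended by one scalar field, can be made linear in any one of its generators. This produces the Poisson pencils of the bigraded Toda hierarchies. We determine exactly when the same holds for an arbitrary simple group. The resulting pencils deform the Dubrovin–Zhang Frobenius manifolds of extended affine Weyl groups, and we compute all their central invariants. In types $D$ and $E$ this gives a closed formula, up to a Miura-type transformation, for the bihamiltonian structure governing the Gromov–Witten theory of Fano orbifold lines. We also prove that the periodic lattices are Liouville integrable, under a coprimality condition on the period.

## 1. Introduction

### 1.1. Known results

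Marshall [M] reduces the space of twisted polygons in $\mathbb R^\nu$ to the space of difference operators $D^\nu-a^{(\nu-1)}D^{\nu-1}+\dots+(-1)^\nu a^{(0)}$. He obtains a family of Poisson brackets depending on an odd function $\phi$. His main theorem says that $\phi^{(0)}=\frac{1+D^\nu}{1-D^\nu}$ makes $a^{(0)}$ a Casimir, and that $\phi=\frac{1+D^k}{1-D^k}$ makes the bracket linear in $a^{(\nu-k)}$, so that it generates a Poisson pencil. He asks for an extension to other root systems and anticipates applications to Frobenius manifolds.

The best related results known to me are the following.

* **Type $A$.** The pencils are those of Carlet's extended bigraded Toda hierarchy [Ca]. Their central invariants equal $1/24$. This is an unpublished result of Carlet, Dubrovin and Zhang, for which Liu, Qu and Wu [LQW] recently gave a proof. Integrability of the periodic lattices is classical [vMM, GZ].
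* **All types, one bracket.** Deformed $W$-algebras were constructed in [FR, FRS, SS].
* **All types, no dispersion.** Dubrovin and Zhang [DZ1] constructed Frobenius manifolds from extended affine Weyl groups. Brini and van Gemst [BvG] made the corresponding dispersionless bihamiltonian hierarchies explicit.
* **Types $D$ and $E$, with dispersion.** There are Hirota equations [MST] and, in type $D$, Lax equations [CM]. General theory gives a dispersive pencil as an infinite formal series [CPS, LWZ, BR].

Outside type $A$, I know of no earlier closed formula for a nontrivial dispersive deformation of the pencils of [DZ1].

### 1.2. The brackets

Let $G$ be a simply connected complex simple group of rank $\ell$ and Coxeter number $h$. We write $\mathbb T$, $U$, $W$, $\Phi$ for a maximal torus, the positive unipotent subgroup, the Weyl group and the root system. The simple roots and fundamental weights are $\alpha_i,\omega_i$ $(i\in I)$, and $\rho=\sum\omega_i$. Long roots have $(\alpha,\alpha)=2$. Put $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$, $r_i=(\alpha_i,\alpha_i)/2$, $r=\operatorname{diag}(r_i)$, and
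$$C(z)=(a_{ij})+(z+z^{-1}-2)\,\mathrm{Id},\qquad M(z)=(z^{-1}-z)\,r\,C(z)^{-1}.$$
The matrix $M(z)$ is symmetric, $M(z^{-1})=-M(z)$, and $rC(1)^{-1}=((\omega_i,\omega_j))$.

Colour the Dynkin diagram $I=I_0\sqcup I_1$ so that adjacent nodes have different colours, and put $I_n=I_{n\bmod 2}$. The fields $Y_{i,n}$ and $T_{i,n}$ are indexed by pairs with $i\in I_n$. Let $(Sf)_n=f_{n+1}$, so that Marshall's shift is $D=S^2$. With $\varphi_i:SL_2\to G$ the root homomorphisms, set
$$\Lambda_n=\prod_{i\in I_n}\varphi_i\begin{pmatrix}Y_{i,n}&0\\1&Y_{i,n}^{-1}\end{pmatrix},\qquad L_n=\prod_{i\in I_n}\varphi_i\begin{pmatrix}T_{i,n}&-1\\1&0\end{pmatrix}.\tag{1}$$
The product $L_{n+1}L_n$ is Steinberg's generalisation of the companion matrix.

In Section 2 we gauge $(\Lambda_n)$ to $(L_n)$, which expresses the $T$'s as explicit Laurent polynomials in the $Y$'s. Let $M_{ij}(m-n)$ be the kernel of $M(S)$. The constant bracket $\{\log Y_{i,m},\log Y_{j,n}\}=M_{ij}(m-n)$ then induces
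$$\{T_{i,m},T_{j,n}\}=M_{ij}(m-n)\,T_{i,m}T_{j,n}+Q_{im,jn}.\tag{2}$$
Here $Q$ is a finite difference operator with coefficients polynomial in the $T$'s. It is given by formula (6) below.

We use three settings.

* **Infinite lattice.** $M(S)$ means the half-sum of the Laurent expansions of $M(z)$ at $0$ and $\infty$.
* **Periodic lattice.** Here $n\in\mathbb Z/2N$ with $\gcd(N,h)=1$. The Cartan matrix has eigenvalues $2-2\cos(\pi m_j/h)$, where the $m_j$ are the exponents. So the zeros of $\det C(z)$ satisfy $z^{2h}=1\ne z^2$, and $C(S)$ is invertible.
* **Continuum.** Here $Y_{i,n}=Y_i(x+n\epsilon/2)$, and similarly for the other fields. We put $S=e^{\epsilon\partial_x/2}$, expand in $\epsilon$, and divide the bracket by $\epsilon$.

Fix a node $k$ and an odd kernel $\psi$. Adjoin a field $R_n=e^{v_n}$, for $n$ with $k\in I_n$, and put
$$\{v_m,v_n\}=\psi(m-n),\qquad\{v_m,T_{j,n}\}=0,\qquad t_n=R_nT_{k,n}.$$
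Let $P$ be this bracket, written in the coordinates $(T_j)_{j\ne k},t,v$. Let $\mathbf e=\sum_n\partial/\partial t_n$. Following Marshall, we call $P$ *linear in $t$* if $\mathbf e^2$ kills the bracket of any two coordinates. In that case put $P_2=P$ and $P_1=\mathbf e(P)$. Then $P_2-\lambda P_1=P|_{t\to t-\lambda}$ is Poisson for all $\lambda$, so $(P_1,P_2)$ is a Poisson pencil.

### 1.3. New results

Call $k$ **special** if it is

* any node in type $A$,
* the trivalent node in types $D$ and $E$, or
* the long end of the multiple edge in types $B,C,F,G$.

These are the nodes used in [DZ1]. Deleting a special node leaves at most three chains, of types $A_{p_a-1}$. We put $p_a=1$ for an absent chain.

**Theorem A.** *On the infinite lattice, $P$ is linear in $t$ if and only if $k$ is special and $\psi=-M_{kk}$. For these data $P$ is linear in $t$ in all three settings.*

In the next two theorems $k$ is special and $\psi=-M_{kk}$.

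**Theorem B.** *In the continuum, $(P_1,P_2)$ is a deformation of the semisimple hydrodynamic pencil of the Dubrovin–Zhang Frobenius manifold of $(\Phi,k)$. Its central invariants are, up to order,*
$$c_i=\frac1{12(\alpha_i,\alpha_i)},\qquad i=0,1,\dots,\ell,$$
*where $-\alpha_0$ is the highest root.*

With multiplicities, the values are as follows.

| Type | Central invariants |
|---|---|
| $A_\ell,D_\ell,E_\ell$ | $1/24$ ($\ell+1$ times) |
| $B_\ell$ | $1/24$ ($\ell$ times), $1/12$ |
| $C_\ell$ | $1/24$ (twice), $1/12$ ($\ell-1$ times) |
| $F_4$ | $1/24$ (three times), $1/12$ (twice) |
| $G_2$ | $1/24$ (twice), $1/8$ |

This is an affine counterpart of the theorem of Dubrovin, Liu and Zhang on Drinfeld–Sokolov pencils [DLZ2].

**Corollary.** *In types $A,D,E$, near a generic point, $(P_1,P_2)$ is equivalent by a Miura-type transformation to the bihamiltonian structure of the Dubrovin–Zhang hierarchy governing the Gromov–Witten theory of $\mathbb P^1_{p_1,p_2,p_3}$. This includes $\mathbb P^1_{2,2,\ell-2}$, $\mathbb P^1_{2,3,3}$, $\mathbb P^1_{2,3,4}$ and $\mathbb P^1_{2,3,5}$.*

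**Theorem C.** *Let $N$ be coprime to $h\,p_1p_2p_3$, and let $V_i$ be the fundamental representations. On the periodic phase space, which has dimension $(\ell+1)N$, put*
$$H_i(\lambda)=\operatorname{tr}_{V_i}(L_{2N-1}\cdots L_0)\big|_{t\to t-\lambda}.$$
*Then $H_i(\lambda)$ has degree $\lfloor N(\omega_i,\omega_k)/(\omega_k,\omega_k)\rfloor$. The $(\ell+1)(N+1)/2$ coefficients of these polynomials are algebraically independent and commute for both brackets. Every nonzero bracket of the pencil has generic corank $\ell+1$. Thus the coefficients form a Liouville integrable system for each of these brackets.*

The main tool in all three proofs is an exact product formula for the determinant of the symbol of $P$, formula (8).

### 1.4. Relation to Marshall's theorem

This comparison is not used in the proofs. In type $A_{\nu-1}$, write a polygon as a scalar sequence $\gamma$ times a polygon of Wronskian $1$. Up to shifts of the argument,
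$$a^{(\nu-i)}=T_i\,D^\nu\gamma/D^{\nu-i}\gamma.$$
So $t=a^{(\nu-k)}$ when $R=D^\nu\gamma/D^{\nu-k}\gamma$. Half of Marshall's bracket corresponds to
$$\psi=\tfrac12(1-D^k)(1-D^{-k})(\phi-\phi^{(0)}).$$
The choice $\phi=\phi^{(0)}$ gives $\psi=0$, for which the extra field is a Casimir. The choice $\phi=\frac{1+D^k}{1-D^k}$ gives $\psi=\frac{(D^k-1)(D^{\nu-k}-1)}{D^\nu-1}=-M_{kk}$.

For general $G$ we work directly on the reduced space. We do not construct an exchange algebra above it.

## 2. The lattice $W$-algebra

The results of this section are essentially known. Lemma 1 is a version of the cross-section theorem of [SS]. The rings $\mathcal K_i$ come from [FR, FM]. For the relation between Steinberg coordinates, minors and $q$-characters see [FL, Z]. We give proofs in the form needed here, valid in all types.

Put
$$x_i(a)=\varphi_i\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad x_{-i}(a)=\varphi_i\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad \dot s_i=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
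The factors of $L_n$ are $x_i(T_{i,n})\dot s_i$. The factors of $\Lambda_n$ are $b_i(Y_{i,n})$, where
$$b_i(Y)=x_i(Y)\,\dot s_i\,x_i(Y^{-1})=\alpha_i^\vee(Y^{1/2})\,x_{-i}(1)\,\alpha_i^\vee(Y^{1/2}).\tag{3}$$
The $\dot s_i$ satisfy the braid relations, so they define lifts $\dot w$ of all $w\in W$. We have $U\dot wU\dot w'U=U\dot w\dot w'U$ when the lengths add.

Let $\sigma_n=\prod_{i\in I_n}s_i$. For every $n$, the product $\sigma_{n+h-1}\cdots\sigma_n$ is a reduced factorisation of the longest element $w_0$ [B, V, §6, Ex. 2]. In particular $w_0\sigma_nw_0=\sigma_{n+h}$.

Let $\xi_i\in V_i$ be a highest vector and $\xi_i^*$ the coordinate along it. The function $\tau_i(g)=\langle\xi_i^*,\dot w_0^{-1}g\,\xi_i\rangle$ is invariant under $U$ on both sides.

**Lemma 1.** *There are $g_n\in U$ such that $g_{n+1}\Lambda_ng_n^{-1}$ has the form $L_n$ in (1), with*
$$T_{i,n}=\tau_i(\Lambda_{n+h}\cdots\Lambda_n).\tag{4}$$
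*If $(\Lambda_n)$ is $2N$-periodic, so is $(g_n)$.*

*Proof.* An element of $U\dot w_0U$ has a unique expression $u\dot w_0u'$. Define $g_n$ by $\Lambda_{n+h-1}\cdots\Lambda_n\in U\dot w_0g_n$, and put $L_n=g_{n+1}\Lambda_ng_n^{-1}$. Then $L_n\in U\dot\sigma_nU$, and
$$L_{n+h-1}\cdots L_n\in U\dot w_0\quad\text{for all }n.\tag{5}$$
Let $\mathcal P_n=G_nU_n$ be the standard parabolic subgroup of $I_n$, with Levi factor $G_n$ and unipotent radical $U_n$.

Write $L_n=u\dot\sigma_nu'$ with $u\in U$ and $u'\in U\cap G_n$. For $w=w_0\sigma_n$, write $L_{n+h-1}\cdots L_{n+1}u=u_1\dot wu_2$ with $u_1\in U$ and $u_2\in U_n$. Then (5) says $(\dot\sigma_n^{-1}u_2\dot\sigma_n)u'=1$. The first factor lies in $U_n$ and the second in $G_n$, so $u'=1$. Thus $L_n\in U\dot\sigma_n$.

By (5), the product $L_{n+h}\cdots L_n$ lies both in $L_{n+h}U\dot w_0$ and in $U\dot w_0L_n$. Hence $L_n\in\dot w_0^{-1}\mathcal P_{n+h}\dot w_0$, which is the parabolic subgroup opposite to $\mathcal P_n$. So $L_n\in G_n$, and therefore $L_n\in(U\cap G_n)\dot\sigma_n$. This is the form (1).

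Finally, $\tau_i(\Lambda_{n+h}\cdots\Lambda_n)=\tau_i(L_{n+h}\cdots L_n)=\langle\xi_i^*,L_n\xi_i\rangle=T_{i,n}$. ∎

For $i\in I_n$ put
$$A_{i,n+1}=Y_{i,n}Y_{i,n+2}\prod_{j\in I_{n+1}}Y_{j,n+1}^{a_{ji}},\qquad Z_{i,n}=Y_{i,n}(1+A_{i,n+1}^{-1}).$$
Thus $\log A=C(S)^{\mathsf t}\log Y$. Let $\mathcal K_i$ be the algebra generated by all $Z_{i,n}$ and all $Y_{j,n}^{\pm1}$ with $j\ne i$.

**Lemma 2.** (a) *Every $T_{j,n}$ lies in every $\mathcal K_i$.*

(b) *$T_{i,n}=Y_{i,n}F_{i,n}$, where $F_{i,n}$ is a polynomial in the $A^{-1}$'s with constant term $1$.*

*Proof.* (a) For $i\in I_n$, the element $x_i(a)$ commutes with $x_{-j}(1)$ when $j\neq i$. Hence
$$x_i(Y_{i,n+2}^{-1})\Lambda_{n+1}=\Lambda_{n+1}\,x_i(Y_{i,n}A_{i,n+1}^{-1}).$$
Move the last factor of each $b_i(Y_{i,n+2})$ in (3) through $\Lambda_{n+1}$ and into $\Lambda_n$. This is a $U$-valued gauge transformation. It replaces each $b_i(Y_{i,n})$ by $x_i(Z_{i,n})\dot s_i$ and keeps the other factors. It does not change (4), which proves (a).

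(b) Put $\gamma^0_n=\gamma^0_{n+1}=\omega_i$ and $\gamma^0_{m+1}=\sigma_m\gamma^0_m$ for $n<m\le n+h$. For such $m$ we have $\Lambda_{n+h}\cdots\Lambda_m\in U\dot\sigma_{n+h}\cdots\dot\sigma_mU$. So the covector $\xi_i^*\dot w_0^{-1}\Lambda_{n+h}\cdots\Lambda_m$ kills the space of weight $\gamma$ unless $\gamma\le\gamma_m^0$ in the dominance order.

Expand (4) in weight spaces. We get a sum over sequences $\omega_i=\gamma_n,\dots,\gamma_{n+h+1}=w_0\omega_i$ with
$$\gamma_m-\gamma_{m+1}\in\sum_{j\in I_m}\mathbb Z\alpha_j,\qquad\gamma_m^0-\gamma_m=\sum_q\beta_{q,m}\alpha_q,\quad\beta_{q,m}\in\mathbb Z_{\ge0}.$$
Extend $\beta$ by zero to all $m$. Then $\beta_{q,m}=\beta_{q,m+1}$ for $q\notin I_m$.

By (3), each sequence contributes a constant times a monomial. The exponent of $Y_{j,m}$ in it is
$$\tfrac12\langle\alpha_j^\vee,\gamma_m+\gamma_{m+1}\rangle=\delta_{ij}\delta_{mn}-\beta_{j,m-1}-\beta_{j,m+1}-\sum_{q\notin I_m}a_{jq}\beta_{q,m}.$$
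So the monomial is $Y_{i,n}\prod_m\prod_{q\notin I_m}A_{q,m}^{-\beta_{q,m}}$.

It remains to find the constant for the sequence $\gamma^0$. For $n<m\le n+h$ and $j\in I_m$, the vector $\xi=\dot\sigma_{m-1}\cdots\dot\sigma_{n+1}\xi_i$ is highest for $\varphi_j(SL_2)$, because the word is reduced. The lowest component of $x_{-j}(1)\xi$ is then $\dot s_j\xi$. So the constant is $\tau_i(\dot w_0)=1$. ∎

Give $Y_{i,n}$ and the variable $T_{i,n}$ the weight $\omega_i$. Then $A_{i,n}$ has weight $\alpha_i$. The *top part* of a Laurent polynomial is the sum of its terms of greatest height, where the height of a weight $\mu$ is $\langle\rho^\vee,\mu\rangle$. Lemma 2(b) has the following consequence, which also holds for periodic and for constant fields.

**Triangularity.** *If a monomial $T^{\mathbf a}$ has maximal weight among the monomials of a polynomial $f(T)$, then $Y^{\mathbf a}$ occurs in $f(T(Y))$ with the same coefficient. The top part of $f(T(Y))$ is the top part of $f$ with $T$ replaced by $Y$. In particular the $T$'s are algebraically independent.*

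Put $\Theta=r(S^{-1}-S)$ and $C=C(S)$. In each of the three settings $M=M(S)$ is skew-adjoint and $C^{\mathsf t}M=MC=\Theta$.

Let $K$ be the finite difference operator with entries $Y_{i,m}\,\partial F_{i,m}/\partial\log A_{j,n}$, and let $T$ also denote the diagonal operator of multiplication by $T_{i,n}$. The Jacobian $\partial T/\partial\log Y$ is $J=T+KC^{\mathsf t}$. Hence
$$JMJ^*=TMT+Q,\qquad Q=K\Theta T+T\Theta K^*+K\Theta CK^*.\tag{6}$$
The operator $Q$ is finite and does not depend on how $M(S)$ is interpreted.

**Proposition 3.** *Each $Q_{im,jn}$ is a polynomial in the $T$'s whose monomials all have weight strictly below $\omega_i+\omega_j$.*

*Proof.* It suffices to work on the infinite lattice.

First, $\bigcap_i\mathcal K_i=\mathbb C[T]$. Distinct monomials in the generators of $\mathcal K_i$ have distinct top terms. So the top part of an element of $\mathcal K_i$ contains no negative power of any $Y_{i,n}$. The top part of $f\in\bigcap\mathcal K_i$ is therefore a polynomial in the $Y$'s. Subtracting the same polynomial in the $T$'s lowers the height. The process ends, since these heights lie in $\frac12\mathbb Z_{\ge0}$.

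Second, each $\mathcal K_i$ is a Poisson subalgebra. The relation $C^{\mathsf t}M=\Theta$ reads
$$\{\log A_{i,m},\log Y_{j,n}\}=r_i\delta_{ij}(\delta_{m,n+1}-\delta_{m,n-1}).$$
It gives $\{Z_{i,m},Y_{j,n}\}=M_{ij}(m-n)Z_{i,m}Y_{j,n}$ for $j\ne i$. It also gives $\{\log A_{i,m},\log A_{i,n}\}=r_i(\delta_{m,n+2}-\delta_{m,n-2})$.

Let $m<n$. Among the four pairs of monomials from $Z_{i,m}$ and $Z_{i,n}$, only $(Y_{i,m}A_{i,m+1}^{-1},Y_{i,n})$ can have logarithmic bracket different from $M_{ii}(m-n)$. The difference is $r_i\delta_{n,m+2}$. Thus
$$\{Z_{i,m},Z_{i,n}\}=M_{ii}(m-n)Z_{i,m}Z_{i,n}+r_i\delta_{n,m+2}\prod_{j\in I_{m+1}}Y_{j,m+1}^{-a_{ji}}\in\mathcal K_i.$$

It follows that $Q_{im,jn}\in\mathbb C[T]$. Row $i$ of $K$ contains only weights below $\omega_i$. So (6) gives the stated bound for monomials in the $Y$'s, and triangularity transfers it to the $T$'s. ∎

In each setting (2) is the image of a constant skew bracket under a generically étale change of variables. So it satisfies the Jacobi identity.

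## 3. Constant fields

Put $Y_{i,n}=e^{\omega_i}(y)$ for all $n$, with $y\in\mathbb T$. Then $Z_{i,n}=e^{\omega_i}+e^{s_i\omega_i}$, so the elements of $\mathcal K_i$ become $s_i$-invariant. By Lemma 2, $T_{i,n}$ becomes a $W$-invariant function $T_i=e^{\omega_i}+(\text{lower terms})$.

We use two standard facts [B, VI, §3]. Such functions freely generate $\mathbb C[\mathbb T]^W$. Every anti-invariant function is divisible by the Weyl denominator $\delta=e^\rho\prod_{\alpha>0}(1-e^{-\alpha})$.

The *symbol* of an operator is obtained by making the fields constant and replacing $S$ by $z$. By (6), the symbol of (2) is $J(z)M(z)J(z^{-1})^{\mathsf t}$.

**Lemma 4.** $\det J(z)=e^\rho\prod_{\alpha>0}(1-z^2e^{-\alpha})$.

*Proof.* Call the right side $\delta_z$, and fix $i$. By Lemma 2(a), the map $\log Y\mapsto T$ factors through the variables $Z_i$ and $\log Y_j$, $j\ne i$. The symbol of the Jacobian of the first step has determinant $e^{\omega_i}(1-z^2e^{-\alpha_i})$. The symbol for the second step has $s_i$-invariant entries.

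The function $\delta_z$ is also $e^{\omega_i}(1-z^2e^{-\alpha_i})$ times an $s_i$-invariant function. Hence $f=\det J(z)/\delta_z$ is $W$-invariant.

The polar divisor of $f$ on $\mathbb C^*\times\mathbb T$ lies in $\bigcup_{\alpha>0}\{e^\alpha=z^2\}$. Applying $w_0$, it also lies in $\bigcup_{\alpha>0}\{e^{-\alpha}=z^2\}$. These two divisors have no common component, so $f$ is a Laurent polynomial.

By Lemma 2(b), the top part of $f$ is $1$. Every nonzero weight has a $W$-conjugate of positive height, so $f=1$. ∎

Define
$$\Delta_z=\delta_z\delta_{1/z}=\prod_{\alpha>0}\left(e^\alpha+e^{-\alpha}-z^2-z^{-2}\right),\qquad\Delta=\delta^2.\tag{7}$$
Both are polynomials in $T_1,\dots,T_\ell$. Let $\pi(z)$ be the symbol of $P$ for $\psi=-M_{kk}$ and any node $k$. The change of variables $(T_k,v)\mapsto(t,v)$ has determinant $R$. So Lemma 4 gives
$$\boxed{\ \det\pi(z)=-R^2\,M_{kk}(z)\,\det M(z)\;\Delta_z.\ }\tag{8}$$

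We next find the degree of $\Delta_z$ in $T_k$. Put $d_j=(\omega_j,\omega_k)>0$. Let $\Phi_k$ be the root subsystem spanned by the $\alpha_j$ with $j\ne k$, and let $W_k$ be its Weyl group.

Let $\Phi'\subset\Phi$ be $W$-stable. The sum of the positive roots in $\Phi'\setminus\Phi_k$ is $W_k$-invariant. So it equals $\iota(\Phi')\,\omega_k$ for an integer $\iota(\Phi')$. Let $\Delta'_z$ be the part of the product (7) taken over $\Phi'$.

**Lemma 5.** *The polynomial $\Delta'_z$ has degree at most $\iota(\Phi')$ in $T_k$. For some $y_0\in\mathbb T$, the coefficient of $T_k^{\iota(\Phi')}$ is*
$$\prod_{0<\alpha\in\Phi'\cap\Phi_k}\left(e^\alpha(y_0)+e^{-\alpha}(y_0)-z^2-z^{-2}\right).$$
*It is nonzero for generic $z$. If $k$ is special, it can vanish only when $z^2\ne1$ and $z^{2p_a}=1$ for some $a$.*

*Proof.* Write $\iota=\iota(\Phi')$. Give $e^\mu$ the degree $(\mu,\omega_k)$ and $T_j$ the degree $d_j$. All terms of $\Delta_z'$ have degree at most $\iota d_k$. By triangularity the same holds for its monomials in the $T$'s. This proves the bound and shows that the coefficient of $T_k^\iota$ depends only on $z$.

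Let $T_j^0$ be the sum of the terms of $T_j$ of degree $d_j$. It is $W_k$-invariant, and its weights are obtained from $\omega_j$ by subtracting simple roots of $\Phi_k$. For $j=k$ this forces $T_k^0=e^{\omega_k}$.

The group $\ker e^{\omega_k}$ is the maximal torus of the simply connected group with root system $\Phi_k$. The $T_j^0$ with $j\ne k$ freely generate its $W_k$-invariant functions. So there is $y_0\in\ker e^{\omega_k}$ with $T_j^0(y_0)=\delta_{jk}$ for all $j$.

Evaluate at $y=y_0\exp(s\omega_k)$ and let $s\to+\infty$. Then $e^{-sd_j}T_j\to\delta_{jk}$, so $e^{-s\iota d_k}\Delta'_z$ tends to the coefficient of $T_k^\iota$. By (7), it also tends to the stated product.

If $k$ is special, $\Phi_k$ is a union of systems $A_{p_a-1}$, whose fundamental weights are minuscule. So the $T_j^0$ restrict to the elementary symmetric functions of the eigenvalues in $SL_{p_a}$. At $y_0$ these eigenvalues are the roots of $x^{p_a}+(-1)^{p_a}$. Their ratios $e^\alpha(y_0)$ are $p_a$-th roots of unity different from $1$. ∎

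The numbers $\iota(\Phi)=(2\rho,\omega_k)/(\omega_k,\omega_k)$ can be read from the plates of [B], whose numbering we use.

| Type | $\iota(\Phi)$ for $k=1,\dots,\ell$ |
|---|---|
| $A_\ell$ | $\ell+1$ |
| $B_\ell$ | $2\ell-k$ for $k<\ell$; $2\ell$ for $k=\ell$ |
| $C_\ell$ | $2\ell-k+1$ |
| $D_\ell$ ($\ell\ge4$) | $2\ell-k-1$ for $k\le\ell-2$; $2\ell-2$ otherwise |
| $E_6$ | $12,11,9,7,9,12$ |
| $E_7$ | $17,14,11,8,10,13,18$ |
| $E_8$ | $23,17,13,9,11,14,19,29$ |
| $F_4$ | $8,5,7,11$ |
| $G_2$ | $5,3$ |

Thus
$$\iota(\Phi)\ge\ell+1,\quad\text{with equality exactly when $k$ is special.}\tag{9}$$

Let $k$ be special, and number the nodes of a chain $j=1,\dots,p_a-1$ towards $k$. The equations $0=(\alpha_j,\omega_k)=\sum_ia_{ij}d_i$ say that $0,d_1,\dots,d_{p_a-1},d_k$ is an arithmetic progression. Hence
$$d_j/d_k=j/p_a<1.\tag{10}$$

In a non-simply-laced type the short simple roots form one chain. The short positive roots sum to $2\sum_{\alpha_j\text{ short}}\omega_j$. So (10) gives
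$$\iota(\Phi_{\rm short})=\#\{\text{short simple roots}\},\qquad\iota(\Phi_{\rm long})=1+\#\{\text{long simple roots}\}.\tag{11}$$

**Lemma 6.** *$\Delta$ is squarefree in $\mathbb C[T_1,\dots,T_\ell]$.*

*Proof.* If $f$ is invariant and $f^2$ divides $\delta^2$, then $f$ divides $\delta$ in $\mathbb C[\mathbb T]$. The quotient $\delta/f$ is anti-invariant, so it is divisible by $\delta$. Thus $f$ is an invariant unit, that is, a constant. ∎

## 4. Proof of Theorem A

We have $\mathbf e=\sum_nR_n^{-1}\partial/\partial T_{k,n}$. The monomials $R_m^{-1}R_n^{-1}$ with $m\le n$ are linearly independent. So a polynomial in the $T$'s is killed by $\mathbf e^2$ exactly when its total degree in the $T_{k,n}$ is at most one.

The brackets involving $v$ are always killed by $\mathbf e^2$. Every other bracket of coordinates is a monomial in the $R$'s times
$$(M_{ij}+\delta_{ik}\delta_{jk}\psi)(m-n)\,T_{i,m}T_{j,n}+Q_{im,jn}.$$
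By Proposition 3, $Q_{km,kn}$ does not contain the monomial $T_{k,m}T_{k,n}$. Therefore $P$ is linear in $t$ if and only if $\psi=-M_{kk}$ and every entry of $Q$ has degree at most one in the field $T_k$.

Suppose that $k$ is special. We use the weight argument of [DZ1, Cor. 2.1]. A monomial of $Q_{im,jn}$ with two factors $T_k$ has weight $2\omega_k+\mu<\omega_i+\omega_j$, with $\mu$ dominant. Pairing with $\omega_k$ gives
$$2d_k+(\mu,\omega_k)\le d_i+d_j.$$
By (10), this forces $i=j=k$ and $\mu=0$, which contradicts the strict inequality of weights. So $Q$ has degree at most one in $T_k$. The same $Q$ serves in all three settings.

Conversely, suppose that $P$ is linear in $t$ on the infinite lattice. Then $\psi=-M_{kk}$, and the $(\ell+1)\times(\ell+1)$ matrix $\pi(z)$ has entries of degree at most one in $t$. So its determinant has degree at most $\ell+1$. By (8) and Lemma 5, this degree equals $\iota(\Phi)$ for generic $z$. By (9), $k$ is special. ∎

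## 5. Proof of Theorem B and the Corollary

### 5.1. The dispersionless limit

As $\epsilon\to0$, the operator $\epsilon^{-1}M_{ij}(S)$ tends to $-(\omega_i,\omega_j)\partial_x$. So $P_2$ is a deformation of the hydrodynamic bracket of the contravariant metric $g$ given by
$$g(d\log Y_i,d\log Y_j)=-(\omega_i,\omega_j),\qquad g(d\log Y_i,dv)=0,\qquad g(dv,dv)=d_k.$$
The leading metric of $P_1$ is the Lie derivative $\eta=\mathcal L_{\mathbf e}\,g$.

Let $O_j=\sum_{\mu\in W\omega_j}e^\mu$ be the orbit sums. Dubrovin and Zhang [DZ1, §2] use the coordinates $\tilde y_j=e^{d_jv/d_k}O_j$ and $v/d_k$. They construct a Frobenius manifold with intersection form $g$ (up to the normalisation of the inner product) and unit field $\partial/\partial\tilde y_k$. Its flat metric is the Lie derivative of $g$ along the unit field.

By triangularity, $O_j-T_j$ is a polynomial in the $T$'s with weights below $\omega_j$. By (10), it does not involve $T_k$. So $\mathbf e(\tilde y_j)=\delta_{jk}$, and $\mathbf e$ is the unit field. Thus $(\eta,g)$ is the flat pencil of [DZ1].

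By the leading term of (8) at $z=1$, the determinant $\det(g-\lambda\eta)$ is a nonzero constant times $R^2\Delta|_{t\to t-\lambda}$. By Lemmas 5 and 6, it has $\ell+1$ distinct roots $u^i$ at a generic point. So the Frobenius manifold is semisimple and the $u^i$ are its canonical coordinates [D]. In these coordinates
$$\eta^{ij}=f^i\delta_{ij},\qquad g^{ij}=u^if^i\delta_{ij},\qquad f^i\ne0.$$

### 5.2. The central invariants

Let $g_a'$ and $g_a''$ be the coefficients of $\epsilon\partial_x^2$ and $\epsilon^2\partial_x^3$ in $P_a$. They are tensors, and $g'_a$ is antisymmetric. By definition [DLZ1, DLZ2],
$$c_i=\frac1{3(f^i)^2}\left[(g_2''-u^ig_1'')^{ii}+\sum_{j\ne i}\frac{\big((g_2'-u^ig_1')^{ji}\big)^2}{f^j(u^j-u^i)}\right].$$
With $z=e^{\zeta/2}$ we have
$$\zeta^{-1}\pi(z)|_{t\to t-\lambda}=(g-\lambda\eta)+\zeta(g_2'-\lambda g_1')+\zeta^2(g_2''-\lambda g_1'')+O(\zeta^3).$$
In canonical coordinates, eliminate all rows and columns except the $i$-th by taking a Schur complement. This shows that the zero of the determinant near $u^i$ is
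$$\lambda^i(\zeta)=u^i+3f^ic_i\,\zeta^2+O(\zeta^3).\tag{12}$$
This reformulation of the definition is known; see [FaL].

By (8), $\lambda^i(\zeta)$ is a zero of $\Delta_z|_{t\to t-\lambda}$. Translation along $\mathbf e$ shifts all the $u^j$ by the same constant and preserves $c_i$. So we may compute at a point where $u^i=0$. At such a point
$$\Delta=0,\qquad\mathbf e\Delta\ne0,\qquad d\Delta=(\mathbf e\Delta)\,du^i.$$

Put $\theta_\alpha=e^{\alpha/2}-e^{-\alpha/2}$, so that $\delta=\prod_{\alpha>0}\theta_\alpha$. By (7),
$$\Delta_z=\Delta-\zeta^2\Gamma+O(\zeta^4),\qquad\Gamma=\sum_{\alpha>0}\ \prod_{0<\beta\ne\alpha}\theta_\beta^2.$$
Comparison with (12) gives
$$3f^ic_i=-\Gamma/\mathbf e\Delta.\tag{13}$$

It remains to find $f^i$. The function $\Xi=(d\delta,d\delta)$ is $W$-invariant, so it is a polynomial in the $T$'s. We have the identity
$$g(d\Delta,d\Delta)=-4\Delta\,\Xi.$$
Applying $\mathbf e$ gives
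$$\eta(d\Delta,d\Delta)+2g\big(d\Delta,d(\mathbf e\Delta)\big)=-4(\mathbf e\Delta)\,\Xi-4\Delta\,\mathbf e\Xi.$$
For any regular function $F$, the pullback of $g(d\Delta,dF)$ to the torus is $2\delta\,g(d\delta,dF)$. It therefore vanishes where $\Delta=0$. So at our point $\eta(d\Delta,d\Delta)=-4(\mathbf e\Delta)\Xi$, that is,
$$f^i=-4\,\Xi/\mathbf e\Delta.\tag{14}$$
By (13) and (14), $c_i=\Gamma/(12\,\Xi)$.

Lift the point to $y\in\mathbb T$. Since $f^i\ne0$, we have $\Xi\neq0$ and hence $d\delta(y)\ne0$. So exactly one positive root $\alpha$ has $\theta_\alpha(y)=0$. Then $d\delta=\pm\alpha\prod_{\beta\ne\alpha}\theta_\beta$ at $y$, and $\Xi=(\alpha,\alpha)\Gamma$. Therefore
$$c_i=\frac1{12(\alpha,\alpha)}.$$

The root $\alpha$ is short exactly when $u^i$ is a zero of the short-root factor of $\Delta|_{t\to t-\lambda}$. By Lemma 5, this happens for $\iota(\Phi_{\rm short})$ values of $i$. Formula (11) now gives the stated multiplicities. ∎

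### 5.3. Proof of the Corollary

We use three published results.

1. Two deformations of the same semisimple hydrodynamic pencil are locally equivalent by a Miura-type transformation if and only if they have the same central invariants [DLZ1].
2. The Dubrovin–Zhang hierarchy of a semisimple Frobenius manifold has a bihamiltonian structure given by differential polynomials, with all central invariants equal to $1/24$ [LWZ].
3. In types $A,D,E$, the Frobenius manifold of [DZ1] is the orbifold quantum cohomology of $\mathbb P^1_{p_1,p_2,p_3}$ [MT, R]. As it is semisimple, its Dubrovin–Zhang hierarchy governs the Gromov–Witten theory in all genera [DZ2, Te].

In these types Theorem B gives $c_i=1/24$ for all $i$. The Corollary follows. ∎

## 6. Proof of Theorem C

Periodic sequences split into $N$ Fourier modes $z^n$, where $z^{2N}=1$ and $z$ is taken up to sign. The matrix $M(z)$ vanishes for $z^2=1$ and is invertible on the other modes. By Cramer's rule,
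$$M_{kk}(z)=\frac{z^{-1}-z}{\det C(z)}\prod_a\frac{z^{p_a}-z^{-p_a}}{z-z^{-1}}.$$
Since $N$ is coprime to each $p_a$, this too is nonzero on the other modes.

In the coordinates $(T,R)$, the bracket $P$ is the direct sum of the bracket $P_T$ in (2) and a bracket on the $R$'s. The second summand has corank $1$, with Casimir $\prod R_n$.

The bracket on the $Y$'s has corank $\ell$, with Casimirs $X_i=\prod_nY_{i,n}$. Put $X=\prod_i\alpha_i^\vee(X_i)\in\mathbb T$. By Lemma 1, $L_{2N-1}\cdots L_0$ is conjugate to $\Lambda_{2N-1}\cdots\Lambda_0$. The latter lies in the negative Borel subgroup and has torus part $X$. With $\chi_i$ the character of $V_i$, we get
$$H_i:=H_i(0)=\chi_i(X).$$
So the $H_i$ are Casimirs of $P_T$.

The Jacobian of the $\chi_i$ is anti-invariant with top term $e^\rho$, so it equals $\delta$. Hence the polynomial form $\Omega=dH_1\wedge\dots\wedge dH_\ell$ on $\mathbb C^{\ell N}$ pulls back to
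$$\delta(X)\,d\log X_1\wedge\dots\wedge d\log X_\ell.\tag{15}$$

**Step 1. The zero set of $\Omega$ has codimension at least two.**

Otherwise a nonconstant polynomial $f(T)$ divides all coefficients of $\Omega$. By (15), $f(T(Y))$ divides $\delta(X)$. The $X_i$ are part of a coordinate system on the torus of the $Y$'s. So $f(T(Y))$ is a monomial times $f_0(X)$, where $f_0$ divides $\delta$.

Restricting to constant fields gives a $W$-invariant function
$$\bar f(y)=e^\mu(y)\,f_0(y^N).$$
It divides $\delta(y^N)$, so its divisor is reduced.

Suppose that $f_0$ is a unit. Then $f(T(Y))$ is a single monomial, and by triangularity its weight is nonzero. This contradicts the invariance of $\bar f$.

So $f_0$ vanishes on a connected component $Z$ of $\ker e^\alpha$, for some root $\alpha$. This kernel is connected unless $\alpha/2$ is a weight, in which case it has two components. That occurs only in types $A_1$ and $C_\ell$ (including $B_2$), where $h$ is even and hence $N$ is odd. In all cases $y\mapsto y^N$ maps $Z$ into itself, so $\bar f$ vanishes on $Z$.

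The reflection $s_\alpha$ fixes $Z$ pointwise and reverses the normal direction. So the invariant function $\bar f$ has a multiple zero along $Z$. This is a contradiction.

**Step 2. Where $\Omega\ne0$, the kernel of $P_T$ is spanned by the $dH_i$.**

We prove an analogue of an identity of Kostant [K]. Put $2s=\ell(N-1)$ and $\mathcal J=\det(\partial T/\partial\log Y)$. In the coordinates $\log Y$ the bracket is constant, with kernel spanned by the $d\log X_i$. So, by (15),
$$P_T^{\wedge s}\,\lrcorner\bigwedge_{i,n}dT_{i,n}=\kappa\,\frac{\mathcal J}{\delta(X)}\,\Omega$$
for a constant $\kappa\ne0$.

The left side is a polynomial form in the $T$'s. Therefore $\mathcal J/\delta(X)$ is a rational function of the $T$'s, and by Step 1 it is a polynomial. Both $\mathcal J$ and $\delta(X)$ have top part $\prod Y_{i,n}$. So this polynomial has top part $1$, and by triangularity it equals $1$.

Thus $P_T^{\wedge s}\ne0$ wherever $\Omega\ne0$. At such points the kernel has dimension at most $\ell$ and contains the $\ell$ independent covectors $dH_i$.

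**Step 3. $P_1$ has generic corank $\ell+1$.**

At a constant point, $P_1$ acts on the mode $z$ by the matrix $\partial\pi(z)/\partial t$. Its determinant is the coefficient of $t^{\ell+1}$ in $\det\pi(z)$. By (8) and Lemma 5, this is nonzero on the $N-1$ modes with $z^2\ne1$. So the generic corank is at most $\ell+1$.

The corank is at least $\ell+1$ everywhere, because $-P_1$ is the limit of $\lambda^{-1}(P_2-\lambda P_1)$ as $\lambda\to\infty$.

**Step 4. Involution and completeness.**

The functions $H_i(\lambda)$ and $\prod R_n$ are Casimirs of $P_2-\lambda P_1$. For $\lambda\ne\lambda'$, the functions $H_i(\lambda)$ and $H_j(\lambda')$ therefore commute for two independent brackets of the pencil, and hence for all of them. So all their coefficients commute.

By Step 1, the line in the direction $\mathbf e$ through a generic point avoids $\{\Omega=0\}$. At such a point, Steps 2 and 3 show that every nonzero member of the pencil has corank $\ell+1$. The kernel of $P_2-\lambda P_1$ is spanned by the $dH_i(\lambda)$ and $d\prod R_n$.

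We now use Bolsinov's criterion [Bo], a consequence of the Jordan–Kronecker normal form. If all nonzero members of a pencil of skew forms on $\mathbb C^d$ have corank $c$, then the kernels of infinitely many pairwise nonproportional members span a space of dimension $(d+c)/2$.

So the differentials of $\prod R_n$ and of the coefficients of the $H_i(\lambda)$ span a space of dimension $(\ell+1)(N+1)/2$.

**Step 5. Counting.**

All weights of $H_i=\chi_i(X)$ are at most $N\omega_i$. By triangularity,
$$\deg_\lambda H_i(\lambda)\le\lfloor Nd_i/d_k\rfloor.$$
For the same reason, the only monomial of $H_k$ of degree $N$ in the field $T_k$ is $\prod_nT_{k,n}$. So the leading coefficient of $H_k(\lambda)$ is $(-1)^N\prod R_n^{-1}$, and $\prod R_n$ may be omitted in Step 4.

For $p$ coprime to $N$ we have $\sum_{j=1}^{p-1}\lfloor Nj/p\rfloor=(N-1)(p-1)/2$. By (10), the number of coefficients is therefore at most
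$$\ell+N+\frac{(N-1)(\ell-1)}2=\frac{(\ell+1)(N+1)}2.$$
This equals the dimension found in Step 4. So all the degree bounds are attained and all the coefficients are independent. ∎
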